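\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prp}{Proposition}
\newtheorem{clm}{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}

\title{Nonblocking Butterflies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A circuit-switching network must give each arriving call a path, and may not change
that path until the call departs. On butterfly networks with $N$ inputs and
logarithmic depth, the best known guarantee for this problem has been congestion
$O(\log\log N)$, due to Cole et al.\ (STOC 1998). This paper shows that the paths can
be kept disjoint, and determines the depth that this requires. Suppose that an
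oblivious adversary keeps up to $(1-\delta)N$ calls in progress, where
$N^{-1/2}\le\delta\le 1/2$. Then the optimal depth for serving each call on a
node-disjoint path, with high probability, is $\Theta(\delta^{-1}\log N)$. The upper
bound is attained by the iterated butterfly (equivalently, the shuffle-exchange
network), and the lower bound holds for every network of $2\times2$ switches.

When all $N$ inputs may be in use, we obtain the following, each with high probability.
\begin{itemize}
\item A constant number of butterflies in series has edge congestion $1$.
\item With $(2+\eps)\log N$ stages, the congestion is $O(\eps^{-2})$. The constant $2$
in the depth is optimal.
\item The two-fold butterfly studied by Cole et al.\ has congestion $O(\eps^{-2})$,
using paths of length at most $(2+\eps)\log N$, if its links can be used in both
directions.
\end{itemize}
These bounds hold at any given moment of an arbitrarily long sequence of arrivals and
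departures.
\end{abstract}

\section{Introduction}

How deep must a switching network be if a call, once connected, can never be moved?
When calls can be moved, the answer is classical. A network of $2\times2$ switches with
$N$ inputs needs depth $\Omega(\log N)$~\cite{Shannon}. The Bene\v{s} network realizes
every permutation in depth $2\log N-1$~\cite{Benes}, and three butterflies in series
also realize every permutation~\cite{VR}.

When calls cannot be moved, each routing decision constrains the later ones. Cantor's
network copes with this by using $\log N$ copies of the Bene\v{s}
network~\cite{Cantor}. Nonblocking networks of the optimal size $O(N\log N)$ are
known~\cite{BP,ALM}, but they are built from expanders and operate at a small constant
load. For the butterfly, the state of the art is the two-choice protocol of Cole et
al.~\cite{Cole} (see also~\cite{MRS}). It serves an arbitrary oblivious sequence of
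arrivals and departures on two butterflies in series, with $O(\log\log N)$ calls per
edge. To our knowledge, this bound has not been improved on any constant number of
butterflies, and it has remained open whether constant congestion is possible.

\paragraph{What makes the problem hard?}
A path has $\Theta(\log N)$ edges. At constant load and constant edge capacity, a
random path avoids all full edges with only polynomially small probability. The router
must therefore choose from a sparse set of paths that depends on its own earlier
choices, including choices made for calls that have since departed.

The classical analyses of blocking probability avoid this difficulty by
\emph{postulating} a distribution for the busy wires~\cite{Lee,Pip75,Pip91}. In
Pippenger's model, for example, the calls follow the routes formed by setting every
switch at random. Such a state pairs inputs with random outputs, so it cannot describe
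a network in which an adversary chooses both ends of each call.

\paragraph{Two random halves.}
We cut the network at its middle level and keep \emph{each half} in exactly such a
random state. A new call takes one random walk along idle nodes from its input, and
another from its output. In each half, the distribution of the state then depends only
on which terminals are in use, regardless of the order of past requests. If the
endpoints of both walks are nearly uniform over the idle middle nodes, the walks can be
coupled so that they almost always meet.

Occasionally the walks fail to meet. The halves then disagree about which middle nodes
are idle, and this causes further failures. The main step of our analysis is a coupling
under which these disagreements do not accumulate, however long the network runs.

\subsection{Results: The Optimal Tradeoff Between Depth and Load}

In Section~\ref{sec:upper} we show that the iterated butterfly of depth
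$O(\delta^{-1}\log N)$ supports $(1-\delta)N$ node-disjoint calls, and blocks each call
with probability at most $1/\mathrm{poly}(N)$. In Section~\ref{sec:lower} we show that
every network of $2\times2$ switches needs depth $\Omega(\delta^{-1}\log N)$, even if it
may block each call with probability $\delta$. Both bounds hold for all
$N^{-1/2}\le\delta\le1/2$. Thus forbidding rearrangement costs a factor of
$\Theta(\delta^{-1})$ in depth, and no wiring pattern beats the butterfly by more than a
constant factor.

\paragraph{Relationship to card shuffling.}
An iterated butterfly with random switch settings is the Thorp shuffle, and a walk along
idle nodes describes one card given the trajectories of some others. Conditional laws of
this kind were studied by Morris~\cite{Morris} and, for the swap-or-not shuffle, by
Hoang, Morris and Rogaway~\cite{HMR}. Czumaj and V\"ocking~\cite{CV} showed that
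$O(\log^2N)$ Thorp shuffles mix a constant fraction of the cards. Recent manuscripts of
OpenAI~\cite{OAI1,OAI2} obtain the optimal order $O(\log N)$, and they prove a
conditional estimate that suffices for the upper bound above. Our results on congestion
need a quantitatively sharper form, which we prove in Section~\ref{sec:mixing} by their
method. What is new here is the passage from mixing to worst-case routing, the matching
lower bound, and the bounds on congestion.

\subsection{Results: Constant Congestion at Full Load}

Section~\ref{sec:apps} turns to the setting of Cole et al., in which all $N$ inputs can
be in use and paths may share edges.

\paragraph{Congestion one.}
On a constant number of butterflies in series, we reduce the congestion from
$O(\log\log N)$ to $1$. Five butterflies already suffice to give each call an
edge-disjoint path except with probability $O(N^{-1/100})$.

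\paragraph{Nearly two butterflies.}
With $(2+\eps)\log N$ stages, we obtain congestion $O(\eps^{-2})$, whereas
$(2-\eps)\log N$ stages force polynomial congestion. We obtain the same bound on the
two-fold butterfly itself if a path may take a short backward detour around the middle
level.

\paragraph{Limitations.}
We do not settle the case of exactly two butterflies with forward-only paths, where
$O(\log\log N)$ remains the best bound. Like Cole et al., and unlike the expander-based
constructions, we need the adversary to be oblivious. Finally, their protocol inspects
only two paths per call, while ours may inspect the whole network. For sequences of
polynomial length, our node-disjoint router has a variant that the switches can run in a
number of parallel steps per call proportional to the depth.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Networks.}
A \defn{network} of width $N$ and depth $L$ has levels $0,\dots,L$ of $N$ nodes each.
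The nodes of level $0$ are its inputs and those of level $L$ are its outputs. Stage $t$
consists of $N/2$ \defn{switches}. A switch has two \defn{entries} in level $t-1$, two
\defn{exits} in level $t$, and an edge from each entry to each exit. The entries of stage
$t$ partition level $t-1$, and the exits partition level $t$. Paths follow the direction
of the edges unless we say otherwise.

\paragraph{Butterflies.}
The \defn{iterated butterfly} $B(d,L)$ has width $N=2^d$ and nodes $(t,v)$, where
$0\le t\le L$ and $v\in\{0,1\}^d$ is the \defn{row}. The switches of stage $t$ pair the
rows that differ only in coordinate $i(t)$, where $i(t)\in\{1,\dots,d\}$ and
$i(t)\equiv t\pmod d$. The \defn{$k$-fold butterfly} is $B(d,kd)$. Any $h$ consecutive
stages, read forward or backward, form a copy of $B(d,h)$ after a permutation of the
coordinates.

A path in $B(d,L)$ can be written as a binary string $s_1\cdots s_{d+L}$. The first $d$
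letters are its input row, and $s_{d+t}$ is the value of coordinate $i(t)$ after stage
$t$. Its node in level $t$ corresponds to the window $s_{t+1}\cdots s_{t+d}$, and its
edge in stage $t$ to the window $s_t\cdots s_{t+d}$. In this notation, $B(d,L)$ is the
$L$-stage shuffle-exchange network.

\paragraph{Requests.}
A \defn{call} names an input and an output, and is \defn{live} from its arrival until its
departure. No two live calls share an input or an output, but terminals may be reused
over time. A sequence of arrivals and departures has \defn{load} $1-\delta$ if at most
$(1-\delta)N$ calls are ever live at once. The sequence is fixed in advance and may have
any length. A \defn{router} sees it one request at a time.

\paragraph{Blocking and congestion.}
When a call arrives, the router either \defn{blocks} it or \defn{serves} it on a path
that is node-disjoint from the paths of the other live served calls. Paths are never
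changed. A blocked call counts as live until its departure appears in the sequence. The
router has \defn{blocking probability} $\beta$ at load $1-\delta$ if, in every sequence
with that load, each call is blocked with probability at most $\beta$. In
Section~\ref{sec:apps} we let paths overlap, and the \defn{congestion} is the largest
number of live paths on one edge.

\paragraph{Conventions.}
Logarithms are to base $2$, except for $\ln$. We assume that $N$ exceeds a threshold
depending only on the constants $c$, $\eps$ and $r$ in the statement at hand.

\section{Upper Bound for Node-Disjoint Routing}\label{sec:upper}

The goal of this section is the following theorem.

\begin{thm}\label{thm:upper}
Let $c\ge1$, $N=2^d$ and $N^{-1/2}\le\delta\le1/2$. If
$L\ge 2d+2\lceil(5c+9)\delta^{-1}\ln N\rceil$, then $B(d,L)$ has a router with blocking
probability $N^{-c}$ at load $1-\delta$.
\end{thm}

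The proof has two ingredients. The first routes calls through one half of the network
with no control over where they end. The second makes the two halves agree.

\paragraph{The first ingredient: idle walks.}
Let $H$ be a network and $X$ a set of its inputs. A \defn{configuration} for $X$ is a
family of node-disjoint paths to the last level, one from each input in $X$. Nodes on
these paths are \defn{busy}, and the others are \defn{idle}. Every switch has as many
idle exits as idle entries. We can therefore define the \defn{idle walk} from an input
$x\notin X$, which leaves each switch through a uniformly random idle exit.

A \defn{setting} of a switch is one of the two bijections from its entries to its exits.
Let $\mu_X$ be the distribution of the configuration obtained by setting all switches
independently and uniformly, and then tracing the paths from $X$.

\begin{lem}\label{lem:exact}
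Let $x\notin X$. Removing the path of $x$ from a sample of $\mu_{X\cup\{x\}}$ gives a
sample of $\mu_X$. Adding an idle walk from $x$ to a sample of $\mu_X$ gives a sample of
$\mu_{X\cup\{x\}}$.
\end{lem}

\begin{proof}
The first statement is immediate from the definition. For the second, condition on the
paths traced from $X$. This fixes the settings of the switches that they visit, and
leaves all other settings independent and uniform. The path traced from $x$ thus takes
the only idle exit of a visited switch, and a uniformly random exit of any other switch.
This is the idle walk.
\end{proof}

Hence routing by idle walks is history independent, in the weak sense of Naor and
Teague~\cite{NT}. To measure how well the walks spread, draw a configuration from
$\mu_X$. Given this configuration, let $q$ be the distribution of the endpoint of the
idle walk from $x$. Define the \defn{mixing error} $\err_H(X,x)$ to be the expected total
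variation distance between $q$ and the uniform distribution on the idle nodes of the last
level. We postpone the proof of the next lemma to Section~\ref{sec:mixing}.

\begin{lem}\label{lem:mix}
Let $H=B(d,h)$ with $h\ge d$, let $|X|\le(1-\delta)N$, and let $x\notin X$. Suppose that
every row in $X\cup\{x\}$ is zero in its first $r$ coordinates, where $0\le r\le d$. Then
\[
\err_H(X,x)\le\frac12\Big((1+2^{-r})^d\,(1-0.49\delta)^{h-d}+2Ne^{-\delta N/5000}\Big)^{1/2}.
\]
\end{lem}

\paragraph{The second ingredient: joining two halves.}
Let $H_1$ and $H_2$ be networks of width $N$ whose last levels are identified by an
arbitrary bijection. We call the $N$ common nodes \defn{slots}. A call now has one
terminal among the inputs of $H_1$ and one among the inputs of $H_2$. It is served by a
pair of paths from these terminals that end in the same slot.

\begin{prp}\label{prp:join}
There is a router with the following property. Consider any sequence with load
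$1-\delta$. Suppose that at each arrival, and in each half $H\in\{H_1,H_2\}$, we have
$\err_H(X,x)\le\gamma$, where $x$ is the terminal of the new call and $X$ is the set of
terminals of the other live calls. Then each call is blocked with probability at most
$4\gamma/\delta^2$.
\end{prp}

The bound does not depend on the length of the sequence. We first describe the router,
and then analyze it in three claims.

The router runs a \defn{reference process}, which gives each arriving call $j$ a slot
$w_j$, uniformly among those that it has not given to a live call. Each half tries to
follow the reference process. It keeps a configuration containing a path for every live
call, blocked or not, and we write $u_j$ for the slot at which the path of $j$ ends. It
also keeps a list $\tau_1,\dots,\tau_\ell$ of transpositions of slots, in order of
creation, which records its deviations. The invariant is that
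\begin{equation}\label{eq:inv}
u_j=\sigma(w_j)\quad\text{for every live call $j$, where }
\sigma=\tau_\ell\circ\dots\circ\tau_1 .
\end{equation}
For a transposition $\tau$ in the list, let $\pi_\tau$ be the composition of those that
currently precede it. The \defn{$\tau$-view} of a live call $j$ is the slot
$\pi_\tau(w_j)$. We say that $\tau$ is \defn{unused} if neither of its two slots is the
$\tau$-view of a live call.

The two halves share the reference process. Otherwise, each acts as follows with its own
random bits.

\medskip
\noindent\fbox{\parbox{0.97\linewidth}{
\textsc{Arrive}$(j)$:
\begin{enumerate}
\item Let $F$ be the number of idle slots, and let $q$ be the distribution of the
endpoint of the idle walk from the terminal of $j$. Set $a=\sigma(w_j)$.
\item With probability $\min\{1,Fq(a)\}$, set $u_j=a$. Otherwise, draw an idle slot $b$
with probability proportional to $\max\{0,q(b)-1/F\}$, set $u_j=b$, and append the
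transposition $(a\;b)$ to the list.
\item Draw the path of $j$ as an idle walk conditioned to end at $u_j$.
\end{enumerate}
\textsc{Depart}$(j)$: Remove the path of $j$. Then remove all unused transpositions.
}}
\medskip

The call is served if both halves have $u_j=w_j$, and is blocked otherwise. The paths of
served calls are node-disjoint because each half keeps a configuration.

Let us check the invariant. By~\eqref{eq:inv}, $\sigma$ maps the slots that are free in
the reference process bijectively onto the idle slots. So in Step~2 both $a$ and $b$ are
idle, and they are distinct since $q(a)<1/F<q(b)$. Appending $(a\;b)$ therefore affects
only the new call. An unused transposition acts as the identity on every live call.
Removing it changes neither $\sigma(w_j)$ nor any remaining view of a live call $j$.

From now on we fix one half and the request sequence. The \defn{history} at a given
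moment consists of all random choices that the router has made so far.

\begin{clm}\label{clm:create}
At every moment, the configuration has distribution $\mu_X$, where $X$ is the set of
terminals of the live calls. Each arrival creates a transposition with probability at
most $\gamma$.
\end{clm}

\begin{proof}
Condition on the history before the arrival of $j$. Then $a$ is uniform over the $F$ idle
slots. Step~2 creates a transposition with probability
$\sum_a\max\{0,1/F-q(a)\}$, which is the total variation distance between $q$ and the
uniform distribution. It also equals $\sum_b\max\{0,q(b)-1/F\}$. So each idle slot $u$ is
chosen with probability $\min\{1/F,q(u)\}+\max\{0,q(u)-1/F\}=q(u)$, and Step~3 produces
an unconditioned idle walk. The first statement follows by induction from
Lemma~\ref{lem:exact}. Averaging over the history then shows that a transposition is
created with probability $\err_H(X,x)\le\gamma$.
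\end{proof}

Next we bound how long transpositions survive. Name each call by the index of its arrival
in the sequence, and fix an arrival $t$. For an arrival $s<t$, consider the following
experiment, which involves only the reference process. Just after arrival $s$, pick a
uniformly random free slot $b$. Let $\phi(s)$ be the probability that $w_s$ and $b$ are
never simultaneously free between that moment and arrival $t$.

\begin{clm}\label{clm:survive}
Condition on any history through arrival $s$ in which that arrival creates a
transposition $\tau=(a\;b)$. Then $\tau$ is still in the list just before arrival $t$
with probability $\phi(s)$.
\end{clm}

\begin{proof}
The $\tau$-views assign distinct slots to the live calls. Just after arrival $s$, the
view of call $s$ is $a$, and no call has view $b$. As noted above, the view of a call
does not change while it is live.

At a later arrival $j$, the permutation $\pi_\tau$ is determined by the history. It maps
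the free slots of the reference process bijectively onto the slots that are not views.
Given the history, the view of $j$ is therefore uniform over the slots that are not
views. So, for as long as $\tau$ exists, the views evolve by the same rule as the
reference process. Moreover, $\tau$ is removed exactly when $a$ and $b$ are first
simultaneously free in this process.

The rule is invariant under renaming the slots. Any two assignments of the same live
calls, each with one marked free slot, differ by such a renaming. Hence the survival
probability is the same for every starting assignment and marked slot, and it equals
$\phi(s)$.
\end{proof}

\begin{clm}\label{clm:sum}
$\sum_{s<t}\phi(s)\le N/(2\delta)$, where the sum is over arrivals.
\end{clm}

\begin{proof}
Work in the reference process. Say that arrival $s$ \emph{owns} the pair $\{w_s,b\}$ if
$b$ is free just after $s$, and the two slots are never simultaneously free from then
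until arrival $t$. At least $\delta N$ slots are free just after $s$, so $s$ owns at
least $\delta N\phi(s)$ pairs in expectation.

If $s$ owns a pair, then both of its slots were free just before $s$. Thus $s$ is the
request that follows the last moment before $t$ at which both were free. So each pair has
at most one owner, and $\delta N\sum_s\phi(s)\le\binom N2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:join}]
By the three claims, the length $\ell$ of the list just before arrival $t$ satisfies
$\E[\ell]\le\gamma N/(2\delta)$. The permutation $\sigma$ moves at most $2\ell$ slots.
Given the history, $w_t$ is uniform over at least $\delta N$ slots. Therefore
\[
\Pr[u_t\ne w_t]\le\Pr[\sigma(w_t)\ne w_t]+\Pr[u_t\ne\sigma(w_t)]
\le\frac{2\,\E[\ell]}{\delta N}+\gamma\le\frac{2\gamma}{\delta^2},
\]
where $\sigma$ is the permutation before the arrival. A union bound over the two halves
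completes the proof.
\end{proof}

\paragraph{Combining the ingredients.}
It remains to apply the proposition to the two halves of the butterfly.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $H_1$ be the first $\lfloor L/2\rfloor$ stages, and let $H_2$ be the remaining stages
read backward. Each is a copy of $B(d,h)$ for some $h$ with
$h-d\ge(5c+9)\delta^{-1}\ln N$. Hence $(1-0.49\delta)^{h-d}\le N^{-2c-4}$. Since
$\delta N\ge\sqrt N$, we also have $2e^{-\delta N/5000}\le N^{-2c-4}$.
Lemma~\ref{lem:mix} with $r=0$ bounds every mixing error by
$\gamma=\frac12(2N^{-2c-3})^{1/2}\le N^{-c-1}/4$. By Proposition~\ref{prp:join}, the
blocking probability is at most $4\gamma/\delta^2\le4\gamma N\le N^{-c}$.
\end{proof}

\paragraph{A remark on implementation.}
For sequences of polynomial length, the lists can be dropped. The \defn{simple router}
runs an idle walk in $H_1$, ending at some slot $u$. It then draws an idle walk in $H_2$
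conditioned to end at $u$, and gives up if there is none. Under the hypotheses of
Proposition~\ref{prp:join}, it serves all of the first $T$ calls with probability at
least $1-2T\gamma$.

To see this, note that the main router creates no transposition during these calls with
probability at least $1-2T\gamma$. Let $q_1,q_2$ be the endpoint distributions in the two
halves. While both lists are empty, the main router selects $u$ and keeps them empty with
probability $F^{-1}\min\{1,Fq_1(u)\}\min\{1,Fq_2(u)\}\le q_1(u)$. Given $u$, the two
routers draw paths in the same way. So every execution without transpositions is at least
as likely under the simple router.

The switches can run the simple router in $O(L)$ parallel steps per call, one call at a
time. They compute the distribution of the walk in $H_2$ level by level, averaging or
forwarding $O(L)$-bit numbers. They then trace the path back from $u$, choosing between
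two idle nodes in proportion to their numbers.

\section{Lower Bound}\label{sec:lower}

We now show that the depth in Theorem~\ref{thm:upper} is optimal up to a constant factor,
for any wiring and any router.

Call a switch \defn{open} if no served call passes through it. Open switches are the only
places where a new path has a choice. A call to an unpredictable output must therefore
use up $\Omega(\log N)$ of them, while a random departure reopens only $O(\delta L)$. We
take the workload, and the technique of charging insertions that use a scarce resource to
the random deletions that release it, from the lower bound for variable-size pointers of
Bender et al.~\cite{Tiny}.

\begin{thm}\label{thm:lower}
Let $N^{-1/2}\le\delta\le1/2$ and $\beta\le1/2$. If a network of width $N$ and depth $L$
has a router with blocking probability $\beta$ at load $1-\delta$, then
\[
L\ge\frac{\log N}{24(4\delta+\beta)} .
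\]
\end{thm}

\begin{proof}
Let $m=\lfloor(1-\delta)N\rfloor$ and $f=N-m$. Then $f\ge\sqrt N\ge16$ and
$f/m\le4\delta$. The sequence begins with $m$ arbitrary arrivals and continues for $m$
rounds. In each round a uniformly random live call departs. A new call then arrives at
the same input, and its output is uniform among the $f+1$ outputs that have no live call.
The sequence is drawn in advance, independently of the router's random bits. In this
proof, a node is busy only if it lies on the path of a live served call.

At the start of a round, let $Z$ be the number of live blocked calls. Conditioning on the
sequence shows that $\E[Z]\le\beta m$. Each level has $f+Z$ idle nodes. In particular,
the expected number of open switches before the first round is at most $L(f+\beta m)/2$.

A departure opens a switch only if the departing call was its sole user. A switch with a
sole user has an idle entry, so there are at most $L(f+Z)$ such switches. The departing
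call is uniform among $m$ calls, independently of the state. Thus each departure opens at
most $L(f+\beta m)/m$ switches in expectation.

Now consider an arrival. For a path $P$ of idle nodes from the new call's input to an
output, let $b(P)$ be the number of open switches on $P$. Serving the call on $P$ closes
$b(P)$ switches. The idle walk follows $P$ with probability $2^{-b(P)}$, so
$\sum_P2^{-b(P)}=1$. Hence at most $\sqrt f$ outputs can be reached by a path with
$b(P)\le\frac12\log f$. The requested output is one of these with probability at most
$\sqrt f/(f+1)\le1/4$, and the call is blocked with probability at most $1/2$. So each
arrival closes at least $\frac14\cdot\frac12\log f\ge\frac1{16}\log N$ switches in
expectation.

The number of closings over all rounds is at most the initial number of open switches
plus the number of openings. Therefore
\[
\frac{m\log N}{16}\le\frac32L(f+\beta m)\le\frac32Lm(4\delta+\beta),
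\]
which rearranges to the stated bound.
\end{proof}

\section{Applying the Router to Butterflies at Full Load}\label{sec:apps}

In this section all $N$ inputs and outputs may be in use. We allow paths to overlap and
bound the congestion. Our routers still block some calls internally. In the statements
about congestion, such a call is given an arbitrary path, which the router then ignores.

\subsection{A General Tool: Padding}

We trade congestion for spare capacity by simulating a wider butterfly.

\begin{lem}\label{lem:pad}
Let $r\ge1$ be a constant. Let $G_1$ and $G_2$ be iterated butterflies of width $N=2^d$
and depths at least $h\ge d+r$, with their last levels identified by a bijection. There
is an online algorithm that either blocks a call, or gives it a path in each $G_i$ from
its terminal to a common endpoint, such that:
\begin{enumerate}
\item each edge of $G_1$ or $G_2$ carries at most $2^{r-1}$ live paths;
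\item each node of the last level is the common endpoint of at most $2^r$ live calls;
\item each call is blocked with probability
$O\big(((1+2^{-r})^d\,0.755^{\,h-d})^{1/2}\big)+N^{-\omega(1)}$, where the hidden
constant depends only on $r$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $G_i=B(d,h_i)$ and let $H_i=B(d+r,h_i)$. Represent the terminal $x$ of $G_i$ by the
input $0^rx$ of $H_i$. A path from this input is a string $0^rxz$, and we project it to
the path $xz$ in $G_i$.

The level-$t$ node of the path in $H_i$ is a window of $d+r$ letters. Its last $d+1$
letters are the stage-$t$ edge of the projection, and its last $d$ letters are the
level-$t$ node of the projection. So node-disjoint paths in $H_i$ have projections that
satisfy the first two conditions. A node in the last level of $H_i$ is a pair consisting
of $r$ extra letters and a node in the last level of $G_i$. Identify the last levels of
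$H_1$ and $H_2$ by matching equal pairs. Then paths that meet have projections that meet.

At most $N$ calls are live and the width is $2^rN\ge2N$, so we may apply
Proposition~\ref{prp:join} with $\delta=1/2$. By Lemma~\ref{lem:mix} in dimension $d+r$,
the blocking probability is at most
\[
8\Big((1+2^{-r})^{d+r}\,0.755^{\,h-d-r}+2^{r+1}Ne^{-2^rN/10^4}\Big)^{1/2}.\qedhere
\]
\end{proof}

\subsection{Congestion One}

\begin{thm}\label{thm:one}
For every integer $c\ge1$, the $(10c+16)$-fold butterfly has a router whose congestion at
any given moment is at most $1$ with probability at least $1-N^{-c}$. The five-fold
butterfly has a router that serves calls on edge-disjoint paths and blocks each call with
probability $O(N^{-1/100})$.
\end{thm}

\begin{proof}
Cut the $k$-fold butterfly at level $h=\lfloor kd/2\rfloor$, read the second part
backward, and apply Lemma~\ref{lem:pad} with $r=1$. The calls that are not blocked get
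edge-disjoint paths. Each call is blocked with probability
$O((1.5^d\,0.755^{\,h-d})^{1/2})+N^{-\omega(1)}$.

For $k=10c+16$ we have $h-d=(5c+7)d$. Since $0.755^5<1/4$ and $1.5\cdot0.755^7<0.21$, the
blocking probability is $o(N^{-c-1})$. A union bound over the live calls proves the first
statement. For $k=5$ we have $h-d\ge1.5d-1$, and the second statement follows from
$(1.5\cdot0.755^{1.5})^{1/2}<0.9921<2^{-1/100}$.
\end{proof}

Identifying levels modulo $d$ folds the $k$-fold butterfly onto a single butterfly with
wraparound, and multiplies the congestion by at most $k$. So that network also has
constant congestion with high probability, using forward-only paths of length
$O(\log N)$.

\subsection{Constant Congestion with Nearly Two Butterflies}

Near depth $2\log N$, Lemma~\ref{lem:pad} gives a blocking probability of only
$N^{-\Omega(\eps)}$. Because this bound holds for every call of every fixed sequence, it
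can be amplified by independent repetition.

\begin{thm}\label{thm:two}
Let $c\ge1$ and $0<\eps\le1$. In each of the following settings, there is a router whose
congestion at any given moment is $O(c/\eps^2)$ with probability at least $1-N^{-c}$.
\begin{enumerate}
\item[(i)] The network is $B(d,L)$ with $L\ge(2+\eps)d$, and paths are forward-only.
\item[(ii)] The network is the two-fold butterfly, edges can be used in both directions,
and paths must have length at most $(2+\eps)d$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $r$ be the least integer with $2^{-r}\le\eps/50$, so that $2^r\le100/\eps$. In both
settings we use Lemma~\ref{lem:pad} with halves of depth at least $d+\eps d/5$. Since
$0.755<e^{-0.28}$, each call is then blocked with probability
\[
O\big((e^{0.02\eps d}\,e^{-0.056\eps d})^{1/2}\big)+N^{-\omega(1)}\le N^{-\eps/50}.
\]

For (i), cut the network at level $\lfloor L/2\rfloor$. The calls that are not blocked
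have congestion at most $2^{r-1}$.

For (ii), let $\kappa=\lfloor\eps d/4\rfloor$. Let $G_1$ be the first $d+\kappa$ stages,
and let $G_2$ be the last $d+\kappa$ stages read backward. Their last levels are
$d+\kappa$ and $d-\kappa$, and we identify nodes in the same row. A call whose two paths
end in row $v$ follows its path in $G_1$ to $(d+\kappa,v)$, moves backward within row $v$
to $(d-\kappa,v)$, and follows its path in $G_2$ to the output. This walk has length
$2d+4\kappa\le(2+\eps)d$, and we shortcut it to a path if necessary. An edge is used at
most $2^{r-1}$ times in each $G_i$, and at most $2^r$ times by backward segments. So the
calls that are not blocked have congestion at most $2^{r+1}$.

Finally, run $K=\lceil50(c+1)/\eps\rceil$ copies of this algorithm with independent
random bits, and pass every request to every copy. A call uses the path offered by the
first copy that does not block it. The sequence is fixed, so the copies are independent,
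and all of them block a given call with probability at most $N^{-c-1}$. With probability
at least $1-N^{-c}$, no call that is live at the given moment was blocked by all copies.
The congestion is then at most $K2^{r+1}=O(c/\eps^2)$.
\end{proof}

\paragraph{A remark on the constant $2$.}
The depth in (i) cannot be substantially reduced, even offline. In $B(d,2d-2j)$, with
$1\le j\le d/2$, a path is a string $xzy$ with $|x|=|y|=d$ and $|z|=d-2j$. Its node in
level $d-j$ consists of the last $j$ letters of $x$, all of $z$, and the first $j$
letters of $y$. Choose a permutation in which these two blocks of $j$ letters are equal
for every call. Then $N$ paths pass through at most $2^{d-j}$ nodes of that level, and
some edge has congestion at least $2^{j-1}$.

\section{Mixing of Idle Walks}\label{sec:mixing}

This section proves Lemma~\ref{lem:mix}. The conditional-energy method follows
\cite{Morris,HMR}. The decisive step, which splits the rows into two halves that evolve
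independently for $d-1$ stages, is due to OpenAI~\cite{OAI1,OAI2}. The half-density bound
of~\cite{OAI2} gives decay at rate $1-\delta/4$ starting from stage $2d$. For
Theorem~\ref{thm:two} we need the decay to start at stage $d$, and we need to keep the
progress made in the first $d$ stages, so we give a complete argument.

Set all switches at random and trace the paths from $X$. Let $I_t$ be the set of idle
rows in level $t$, and let $F=|I_t|=N-|X|\ge\delta N$. Given the traced paths, let
$q_t(v)$ be the probability that the idle walk from $x$ visits $(t,v)$. Define
\[
g_t=q_t-\one_{I_t}/F,\qquad V_t=\|g_t\|_2^2=\|q_t\|_2^2-1/F\le1 .
\]
The vector $g_t$ vanishes outside $I_t$ and sums to zero.

The vectors $q_t$, $\one_{I_t}$ and $g_t$ all evolve by the same rule. At a switch with
two idle entries, both exits receive the average of the two values. At a switch with one
idle entry, the value moves to the idle exit, which is determined by the setting and is
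equally likely to be either exit. In all cases, given the settings of the earlier stages,
the expected value at an exit is the average of the values at the two entries.

\begin{clm}\label{clm:first}
$\E[V_d]\le\big((1+2^{-r})/2\big)^d$.
\end{clm}

\begin{proof}
Fix $1\le t\le d$. Let $Q$ be the set of $2^{t-1}$ rows that agree with $x$ in
coordinates $t,\dots,d$, and let $Q'$ be obtained from $Q$ by flipping coordinate $t$.
The first $t-1$ stages act inside $Q$ and inside $Q'$, using disjoint sets of switches,
and $q_{t-1}$ is supported on $Q$. Stage $t$ pairs each $v\in Q$ with a row $v'\in Q'$.
It halves the contribution of $v$ to the squared norm of $q$ if $v'$ is idle, and
preserves it otherwise.

The event that $v'$ is busy is independent of $q_{t-1}$. The first $t-1$ stages average
over all coordinates that vary in $Q'$, so this event has probability
$|X\cap Q'|/2^{t-1}$. That is zero if $t\le r$, and at most $2^{-r}$ if $t>r$. Hence
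$\E\|q_t\|_2^2\le\frac12(1+2^{-r})\,\E\|q_{t-1}\|_2^2$. The claim follows because
$\|q_0\|_2=1$ and $V_d\le\|q_d\|_2^2$.
\end{proof}

\begin{clm}\label{clm:later}
Let $\eta=2e^{-\delta N/5000}$. For $d\le t<h$,
\[
\E[V_{t+1}]\le(1-0.49\delta)\,\E[V_t]+0.49\delta\,\eta .
\]
\end{clm}

\begin{proof}
Let $i=i(t+1)$, and let $s=t+1-d\ge1$ be the previous stage that uses coordinate $i$. For
$b\in\{0,1\}$, let $R_b$ be the set of rows whose $i$th coordinate is $b$. For $v\in R_0$,
let $v'\in R_1$ be its partner in stage $t+1$. By the update rule, and since $g_t$
vanishes outside $I_t$,
\begin{align*}
V_t-V_{t+1}&=\frac12\sum_{v\in R_0}\one[v,v'\in I_t]\,\big(g_t(v)-g_t(v')\big)^2\\
&=\frac12\sum_{v\in R_0}\Big(g_t(v)^2\,\one[v'\in I_t]+g_t(v')^2\,\one[v\in I_t]
-2g_t(v)g_t(v')\Big).
\end{align*}

Condition on the settings $\mathcal G$ of stages $1,\dots,s$. Stages $s+1,\dots,t$ use
each coordinate other than $i$ exactly once. Thus the restrictions of $(I_t,g_t)$ to
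$R_0$ and to $R_1$ are conditionally independent, and for every $v\in R_b$,
\[
\Pr[v\in I_t\mid\mathcal G]=p_b:=\frac{2|I_s\cap R_b|}{N},\qquad
\E[g_t(v)\mid\mathcal G]=m_b:=\frac2N\sum_{u\in R_b}g_s(u).
\]
Since $g_s$ sums to zero, $m_1=-m_0$. Each cross term $-2g_t(v)g_t(v')$ therefore has
conditional expectation $2m_0^2\ge0$, and
\[
\E[V_t-V_{t+1}\mid\mathcal G]\ge\tfrac12\min\{p_0,p_1\}\,\E[V_t\mid\mathcal G].
\]

It remains to bound $p_0$ and $p_1$. In stage $s$, a switch with two idle entries has one
idle exit in each $R_b$, and a switch with one idle entry has its idle exit in a
uniformly random $R_b$. Given the earlier stages, $|I_s\cap R_0|$ is thus a constant plus
a sum of at most $F$ independent fair bits, and its mean is $F/2$. By Hoeffding's
inequality, it deviates from $F/2$ by more than $F/100$ with probability at most
$2e^{-F/5000}\le\eta$. Outside this event, $\min\{p_0,p_1\}\ge0.98\delta$. As $V_t\le1$,
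we conclude that $\E[V_t-V_{t+1}]\ge0.49\delta\,(\E[V_t]-\eta)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mix}]
Iterating Claim~\ref{clm:later} and applying Claim~\ref{clm:first} gives
\[
\E[V_h]\le\big((1+2^{-r})/2\big)^d(1-0.49\delta)^{h-d}+\eta .
\]
By the Cauchy--Schwarz inequality,
$\err_H(X,x)=\frac12\E\|g_h\|_1\le\frac12(N\,\E[V_h])^{1/2}$. Substituting $N=2^d$ gives
the lemma.
\end{proof}

\end{document}
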